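\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithmic}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{algorithm}[thm]{Algorithm}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}

\title{Rounding the Bidirected Cut Relaxation within $7/6$\\ in Quasi-Bipartite Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Steiner tree instances whose Steiner vertices form an independent set. For these quasi-bipartite instances, the best approximation ratio and the best upper bound on the integrality gap of the bidirected cut relaxation have both stood at $73/60\approx1.217$ for more than a decade, against a lower bound of $8/7\approx1.143$ on the gap. We lower both to $7/6\approx1.167$ with a deterministic polynomial-time algorithm. This determines the gap up to a factor of $49/48$, and shows that it is strictly smaller than in general graphs. The proof replaces the harmonic potential of earlier analyses by a smaller one, which is paid for by a weighted form of the sparsity of extreme points. When the edges at each Steiner vertex have equal costs, we obtain $37/32\approx1.156$.
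\end{abstract}

\section{Introduction}

An instance of the Steiner tree problem consists of a connected graph $G=(V,E)$, non-negative rational edge costs $c$, and a set $R\subseteq V$ of $n$ \emph{terminals}. The other vertices are \emph{Steiner vertices}, and the task is to connect the terminals by a tree of least cost. The instance is \emph{quasi-bipartite} if no two Steiner vertices are adjacent. Even then, no ratio below $128/127$ is achievable in polynomial time unless $\mathsf{P}=\mathsf{NP}$~\cite{CC02}.

We work with two linear programs. For the \emph{bidirected cut relaxation} \eqref{bcr}, replace each edge by two opposite arcs of the same cost, fix a root $r\in R$, and call $U\subseteq V$ \emph{valid} if it contains a terminal but not $r$. The \emph{hypergraphic relaxation} \eqref{hyp}~\cite{W98} has a variable for each \emph{full component} $K$, that is, each tree whose leaves are terminals and whose other vertices are not. We write $c_K$ for the cost of $K$, use $K$ also for its terminal set, and put $\rho_S(K)=(|K\cap S|-1)^+$.

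\noindent
\begin{minipage}[t]{.42\textwidth}
\begin{align}
\min\ & \sum_a c_ay_a \tag{BCR}\label{bcr}\\
\text{s.t. }& y(\delta^+(U))\ge1\quad\forall\text{ valid }U\notag\\
& y\ge0\notag
\end{align}
\end{minipage}\hfill
\begin{minipage}[t]{.55\textwidth}
\begin{align}
\min\ & \sum_K c_Kx_K \tag{HYP}\label{hyp}\\
\text{s.t. }& \textstyle\sum_K\rho_S(K)x_K\le|S|-1\quad\forall\,\emptyset\ne S\subsetneq R\notag\\
& \textstyle\sum_K\rho_R(K)x_K=n-1,\qquad x\ge0\notag
\end{align}
\end{minipage}

\bigskip

In general graphs, the integrality gap of \eqref{hyp} is at most $\ln4$~\cite{GORZ12}. That of \eqref{bcr} is at least $6/5$~\cite{V20} and at most $1.898$~\cite{PT26}; the first bound below $2$ is in~\cite{BGT24}. The approximation ratio $\ln 4+\epsilon$ of Byrka et al.~\cite{BGRS13} was recently improved by Hajiaghayi and Hajiaghayi~\cite{HH26}, and to $1.288$ by Li et al.~\cite{LZZZ26}.

In quasi-bipartite instances the two relaxations have the same value~\cite{CKP10}. Fung, Georgiou, K\"onemann and Sharpe~\cite{FGKS12}, and independently Goemans et al.~\cite{GORZ12}, made this equivalence algorithmic. The upper bound on the common gap fell from $3/2$~\cite{RV99} to $4/3$~\cite{CDV11}, to $1.28$~\cite{CKP10b}, and to $73/60$~\cite{GORZ12}. The ratio $73/60$ first appeared in 2002 for a subclass~\cite{GHNP02}, and to our knowledge it is still the best approximation guarantee for quasi-bipartite instances~\cite{BGRS13,FGKS12,GORZ12}. An example of Skutella shows that the gap is at least $8/7$ (see~\cite{KPT11}). We close more than two thirds of the remaining interval.

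\begin{thm}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a quasi-bipartite instance, finds a Steiner tree of cost at most $7/6$ times the optimal value of \eqref{bcr}.
\end{thm}

In a quasi-bipartite graph the full components are stars. The earlier proofs of $73/60$ end in the expression $\max_j(j+H_j)/(j+1)$, where $H_j$ is the harmonic number. It describes a process in which a star loses its terminals one at a time, and has to be paid for until the last one is gone. This leaves out one event. When a star $K$ is itself contracted, all of its LP value $x_K$ disappears in a single step. The resulting saving is proportional to $x_K^2$, so it is worthless if $x$ is spread over many stars. An extreme point has at most $n-1$ stars in its support~\cite{CKP10}. This count alone is not enough, because the stars with large values could be the cheap ones. Our main new ingredient is a weighted count (Lemma~\ref{lem:sparse}): at an optimal extreme point, the smallest marginal costs of the stars in the support add up to at most the optimal value.

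Theorem~\ref{thm:main} places the quasi-bipartite gap in $[8/7,7/6]$. Since $7/6<6/5<73/60$, it also shows that \eqref{bcr} has a strictly smaller gap on quasi-bipartite graphs than on general graphs, which the earlier bounds left open. In Section~\ref{sec:uniform} we narrow the interval to $[8/7,37/32]$ for the subclass studied in~\cite{GHNP02}, which contains Skutella's example. We do not determine the exact gap, and we do not improve any bound for general graphs.

Several of our tools are borrowed. Iterative contraction is from~\cite{BGRS13}. Its analysis by a potential and a matroid of removable edges is from~\cite{GORZ12}, and Lemmas~\ref{lem:remove} and~\ref{lem:avg} are variants of their results, which we prove in the form we need. Exploiting the small support of an extreme point goes back to F\"uredi~\cite{F81} and Jain~\cite{J01}. Potentials slightly below the harmonic one have been used in local search, for set cover~\cite{GLL23} and for Steiner trees~\cite{HH26}. We solve our linear programs with the decomposition algorithm of~\cite{FGKS12}.

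\section{Rounding \eqref{hyp} extreme points}\label{sec:round}

This section proves Theorem~\ref{thm:main}. First contract all edges of cost zero, and then subdivide every edge between two terminals into two equal halves. These steps keep the instance quasi-bipartite and do not increase the value of \eqref{bcr}, and a tree in the new graph gives one of no greater cost in the old graph. So all costs are positive, and every full component is a \emph{star}: a Steiner vertex with edges to at least two terminals.

Let $K$ be a star. Its \emph{rank} is $j=|K|-1$. Fix a cheapest edge of $K$, call it the \emph{stem}, and let $d_K$ be its cost. The other $j$ edges are the \emph{legs} of $K$. Define
\[
a_1=\tfrac{180}{90},\quad a_2=\tfrac{124}{90},\quad a_3=\tfrac{113}{90},\quad a_4=\tfrac{108}{90},\quad a_j=\tfrac{105}{90}=\tfrac76\ \ (j\ge5),
\]
and $A_j=a_1+\dots+a_j$. The \emph{potential} of $K$ and the \emph{weight} of a leg $f$ of $K$ are
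\[
\varphi(K)=A_jd_K+\tfrac76\sum_{\text{legs }f}(c_f-d_K),\qquad w_f=a_jd_K+\tfrac76(c_f-d_K).
\]
A star that has lost all its legs has potential $0$ and is discarded. We also write
\[
W_K=\sum_{\text{legs }f}w_f,\qquad \mu_K=\min_{\text{legs }f}w_f,\qquad b_K=\varphi(K)-W_K=(A_j-ja_j)d_K .
\]

\begin{obs}\label{obs:pot}
\begin{enumerate}
\item[(a)] Deleting a set $F$ of legs lowers $\varphi(K)$ by at least $w(F)$. It lowers it by exactly $w(F)$ if $|F|=1$, and by $W_K+b_K$ if $F$ contains all legs.
\item[(b)] We have $\varphi(K)\le\frac76c_K$, with equality if $|K|\ge5$. The potential is non-decreasing in every edge cost, and it strictly decreases when any terminal is deleted.
\end{enumerate}
\end{obs}
\begin{proof}
Part (a) holds because $a_1\ge a_2\ge\cdots$. For (b), write $\varphi(K)=\frac76c_K-s_jd_K$. Here $90s_j=30,11,3$ for $j=1,2,3$, and $s_j=0$ for $j\ge4$. Now use $0\le s_j<\frac76$; in particular, deleting a terminal leaves potential at most $\frac76(c_K-d_K)<\varphi(K)$.
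\end{proof}

Let (HYP$_\varphi$) be \eqref{hyp} with objective $\sum_K\varphi(K)x_K$. Let $\Psi(G)$ be its optimal value, which is $0$ if $n=1$. As \eqref{hyp} and \eqref{bcr} have the same value~\cite{CKP10}, Observation~\ref{obs:pot}(b) gives
\begin{equation}\label{eq:start}
\Psi(G)\le\tfrac76\operatorname{opt}\eqref{bcr}.
\end{equation}
For a star $C$, let $G/C$ be the instance obtained by identifying the terminals of $C$ and keeping only the cheapest of any parallel edges. It again satisfies our assumptions.

The plan is to show that the drop in $\Psi$ always pays for some star. In Section~\ref{sec:ex1} we bound the drop caused by a contraction. In Section~\ref{sec:ex2} we prove the weighted count and find the star. Together with \eqref{eq:start}, this already bounds the integrality gap. Sections~\ref{sec:eff} and~\ref{sec:together} turn the argument into an algorithm.

\subsection{Existential results I: The effect of a contraction}\label{sec:ex1}

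Let $n\ge2$, and fix an optimal extreme point $x$ of (HYP$_\varphi$). The constraint for $S=K$ shows that $x_K\le1$. Choose a positive integer $N$ such that $Nx$ is integral. Let $\M$ be the multiset with $Nx_K$ copies of each star $K$, and let $L$ be the set of legs of all these copies, so that $|L|=N(n-1)$. For $F\subseteq L$ and $K\in\M$, let $K-F$ be the copy $K$ without its legs in $F$. For non-empty $S,Q\subseteq R$ define
\[
h_F(S)=N(|S|-1)-\sum_{K\in\M}\rho_S(K-F),\qquad r_Q(F)=\min_{Q\subseteq S\subseteq R}h_F(S).
\]
Feasibility of $x$ gives $h_F\ge0$ and $h_F(R)=|F|$. Adding a leg to $F$ raises $h_F(S)$ by $0$ or $1$. Moreover,
\begin{equation}\label{eq:sub}
h_F(S)+h_{F'}(S')\ge h_{F\cap F'}(S\cup S')+h_{F\cup F'}(S\cap S')\qquad\text{if }S\cap S'\neq\emptyset .
\end{equation}
To see this, fix $K\in\M$ and put $X=(K-F)\cap S$ and $X'=(K-F')\cap S'$. The corresponding terminal sets on the right are a superset of $X\cup X'$ and the set $X\cap X'$. The function $Z\mapsto(|Z|-1)^+$ is monotone and supermodular, and \eqref{eq:sub} follows.

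For $s\ge0$ let $F_s=\{f\in L:w_f>s\}$. For a star $C$ put
\[
D_C=\frac1N\int_0^\infty r_C(F_s)\,ds .
\]

\begin{lemma}\label{lem:remove}
Every $C\in\supp(x)$ satisfies $\Psi(G/C)\le\Psi(G)-D_C-x_Cb_C$.
\end{lemma}
\begin{proof}
The function $r_C$ vanishes on $\emptyset$, has increments in $\{0,1\}$, and is submodular by \eqref{eq:sub}. So it is the rank function of a matroid on $L$, of rank $r_C(L)=N(|C|-1)$. The greedy algorithm gives a basis $B$ with $|B\cap F_s|=r_C(F_s)$ for all $s$, and hence $w(B)=ND_C$.

Since $B$ is a basis, $h_B(S)\ge N(|C|-1)$ for all $S\supseteq C$. Equivalently,
\begin{equation}\label{eq:contr}
\sum_{K\in\M}\rho_S(K-B)\le N(|S|-|C|)\qquad\text{for all }S\supseteq C,
\end{equation}
with equality for $S=R$. Taking $S=C$ shows that each $K-B$ has at most one terminal in $C$. It therefore gives a star of $G/C$, whose potential is no larger by Observation~\ref{obs:pot}(b). Assign value $1/N$ to each of these stars. By \eqref{eq:contr} this satisfies the constraints of $G/C$ that involve the new terminal. The other constraints hold because $h_B\ge0$.

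By Observation~\ref{obs:pot}(a), each copy in $\M$ loses at least the weight of its legs in $B$. Each of the $Nx_C$ copies of $C$ keeps only one terminal, so it loses all its legs and an additional $b_C$. The new solution thus has potential at most $\Psi(G)-w(B)/N-x_Cb_C$.
\end{proof}

The next lemma bounds the average of $D_C$. We need the case $\A\neq\M$ only in Section~\ref{sec:uniform}.

\begin{lemma}\label{lem:avg}
Let $F\subseteq L$ and $\A\subseteq\M$, and suppose that the copies outside $\A$ have $\ell$ legs in total. Then $\sum_{K\in\A}r_K(F)\ge N(|F|-\ell)$.
\end{lemma}
\begin{proof}
Let $g(Q)=r_Q(F)$. This function is monotone, vanishes on singletons, and has $g(R)=|F|$. By \eqref{eq:sub} it is submodular on intersecting pairs. Adding one terminal raises it by at most $N$, since the same is true of $h_F$.

Order the terminals as $t_1,\dots,t_n$ and write $R_i=\{t_1,\dots,t_i\}$, where $t_1$ is arbitrary and $t_i$ minimizes $g(R_{i-1}+t)$ over $t\notin R_{i-1}$. For $i\ge2$ put $\delta_i=g(R_i)-g(R_{i-1})$. Then $0\le\delta_i\le N$ and $\sum_i\delta_i=|F|$.

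Let $t_p,t_q$ with $p<q$ be consecutive terminals of a star $K$ in this order, and let $Z=K\cap R_p$. For every $i$ with $p<i\le q$, submodularity and the choice of $t_i$ give
\[
g(Z+t_q)-g(Z)\ge g(R_{i-1}+t_q)-g(R_{i-1})\ge\delta_i .
\]
For $\theta\in[0,N)$, let $P_\theta$ be the partition of $R$ into intervals that has a break before $t_i$ exactly when $\delta_i>\theta$. Let $m_\theta(K)$ be the number of its parts that $K$ meets. Summing the last inequality over consecutive pairs, with the largest $\delta_i$ for each pair, yields
\[
g(K)\ge\int_0^N(m_\theta(K)-1)\,d\theta .
\]
On the other hand, feasibility of $x$ gives
\[
\sum_{K\in\M}(m_\theta(K)-1)=\sum_{K\in\M}\Big(\rho_R(K)-\sum_{S\in P_\theta}\rho_S(K)\Big)\ge N(|P_\theta|-1).
\]
The copies outside $\A$ contribute at most $\ell$ to the left-hand side. Integrating over $\theta$, and using $\int_0^N(|P_\theta|-1)\,d\theta=\sum_i\delta_i=|F|$, proves the lemma.
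\end{proof}

Taking $\A=\M$ and $F=F_s$, and integrating over $s$, we obtain
\begin{equation}\label{eq:avg}
\sum_Cx_CD_C\ \ge\ \frac1N\int_0^\infty|F_s|\,ds\ =\ \sum_Kx_KW_K .
\end{equation}

\subsection{Existential results II: Counting the support}\label{sec:ex2}

So far we have not used that $x$ is an extreme point. The first inequality below is known~\cite{CKP10}. The second is the weighted count.

\begin{lemma}\label{lem:sparse}
We have $|\supp(x)|\le n-1$ and $\sum_{K\in\supp(x)}\mu_K\le\Psi(G)$.
\end{lemma}
\begin{proof}
The dual of (HYP$_\varphi$) has a free variable $u_R$ and variables $u_S\ge0$ for $\emptyset\neq S\subsetneq R$. It maximizes $(n-1)u_R-\sum_{S\ne R}(|S|-1)u_S$ subject to
\begin{equation}\label{eq:dual}
u_R\,\rho_R(K)-\sum_{S\neq R}u_S\,\rho_S(K)\le\varphi(K)\qquad\text{for every star }K .
\end{equation}
Say that two sets \emph{cross} if they intersect and neither contains the other. Take an optimal dual solution that minimizes $\sum_{S\neq R}u_S|S|(n-|S|)$. No two sets $S,T$ with $u_S,u_T>0$ cross. Otherwise we could move a small amount from $u_S,u_T$ to $u_{S\cap T},u_{S\cup T}$, lowering $u_R$ instead if $S\cup T=R$. This preserves the objective, preserves \eqref{eq:dual} since $\rho_S+\rho_T\le\rho_{S\cap T}+\rho_{S\cup T}$, and lowers the minimized sum.

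Call $S$ \emph{tight} if $x$ satisfies its constraint with equality. The sets with $u_S>0$ are tight, and we extend them to a maximal laminar family $\LL$ of tight sets. It contains $R$ and all singletons. If two tight sets $S,T$ cross, then $S\cap T$ and $S\cup T$ are tight, and $\rho_S+\rho_T=\rho_{S\cap T}+\rho_{S\cup T}$ on $\supp(x)$. By the standard uncrossing argument~\cite{J01,LRS11}, the vectors $\rho_S$ with $S\in\LL$, restricted to $\supp(x)$, therefore span the vectors of all tight sets. As $x$ is an extreme point, they span $\mathbb{R}^{\supp(x)}$.

Let $\LL'$ consist of the members of $\LL$ that are not singletons, so $|\LL'|\le n-1$. Each $S\in\LL'$ is partitioned by its children in $\LL$; let $p_S\ge2$ be their number. Define
\[
\sigma_S=\rho_S-\sum_{\text{children }S'}\rho_{S'},\qquad \eta_S=u_R-\sum_{T\in\LL':\ S\subseteq T\ne R}u_T .
\]
If $K$ meets $q$ children of $S$, then $\sigma_S(K)=(q-1)^+$. The numbers $\eta_S$ are non-decreasing under inclusion. Since $\rho_T=\sum_{S\in\LL',\,S\subseteq T}\sigma_S$ for $T\in\LL$, constraint \eqref{eq:dual} reads
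\begin{equation}\label{eq:dual2}
\sum_{S\in\LL'}\eta_S\,\sigma_S(K)\le\varphi(K).
\end{equation}
Equality holds for $K\in\supp(x)$. Tightness gives $\sum_Kx_K\sigma_S(K)=p_S-1$, and therefore
\begin{equation}\label{eq:psi}
\Psi(G)=\sum_{S\in\LL'}\eta_S\,(p_S-1).
\end{equation}

We claim that $\eta_S\ge\mu_K$ whenever $K\in\supp(x)$ and $\sigma_S(K)>0$. In this case $K$ has two terminals in $S$, so one of them, say $t$, is the end of a leg $f$. Let $T\subseteq S$ be the smallest member of $\LL$ that contains $t$ and another terminal of $K$. Deleting $f$ lowers $\sigma_T(K)$ by one and changes no other value $\sigma_{S'}(K)$. Inequality \eqref{eq:dual2} holds for $K-f$, trivially so if $f$ is the only leg. It gives $\varphi(K)-\eta_T\le\varphi(K-f)=\varphi(K)-w_f$. Hence $\eta_S\ge\eta_T\ge w_f\ge\mu_K$, as claimed.

For every $S\in\LL'$ some $K\in\supp(x)$ has $\sigma_S(K)>0$, because $p_S-1>0$. So all $\eta_S$ are positive. The matrix $(\sigma_S(K))$, with rows $\LL'$ and columns $\supp(x)$, has full column rank. A non-zero term in the determinant of a non-singular square submatrix that uses all columns gives an injection $K\mapsto S(K)$ with $\sigma_{S(K)}(K)>0$. Thus $|\supp(x)|\le|\LL'|\le n-1$, and by the claim and \eqref{eq:psi},
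\[
\sum_{K\in\supp(x)}\mu_K\le\sum_{K\in\supp(x)}\eta_{S(K)}\le\sum_{S\in\LL'}\eta_S\le\Psi(G).\qedhere
\]
\end{proof}

The harmonic analysis corresponds to the choice $a_j=1+1/j$, which ensures $W_K\ge c_K$. Our values $a_j$ are smaller for $2\le j\le5$. The next lemma shows that the term $x_K^2b_K$ and a multiple of the weighted count make up the difference.

\begin{lemma}\label{lem:num}
Let $\lambda=1/19$. For every star $K$ and every $\xi\in[0,1]$,
\[
\xi\,(c_K-W_K)-\xi^2b_K\le\lambda\,(\mu_K-\xi\varphi(K)).
\]
\end{lemma}
\begin{proof}
Let $j$ be the rank of $K$. If $j=1$, then $\mu_K=W_K=\varphi(K)\ge c_K$ and $b_K=0$, so the inequality is clear. Let $j\ge2$, and put $B_j=A_j-ja_j$ and $E_j=j+1-ja_j+\lambda A_j$. Then
\[
c_K-W_K+\lambda\varphi(K)=E_jd_K+\left(1-\tfrac76+\tfrac76\lambda\right)\sum_{\text{legs }f}(c_f-d_K)\le E_jd_K .
\]
Also $b_K=B_jd_K$ and $\mu_K\ge a_jd_K$. It is thus enough to show $\xi E_j-\xi^2B_j\le\lambda a_j$, which holds if $(E_j^+)^2\le4\lambda a_jB_j$. After multiplying by $1710^2=(19\cdot90)^2$, this is the comparison of the last two columns below.
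\[
\begin{array}{c|cccc|cc}
j&90a_j&90A_j&90B_j&1710E_j&(1710E_j)^2&76(90a_j)(90B_j)\\\hline
2&124&304&56&722&521\,284&527\,744\\
3&113&417&78&816&665\,856&669\,864\\
4&108&525&93&867&751\,689&763\,344\\
5&105&630&105&915&837\,225&837\,900
\end{array}
\]
For $j>5$ we have $a_j=a_5$ and $B_j=B_5$, while $1710E_j=1815-180j<915$.
\end{proof}

\begin{lemma}\label{lem:step}
Some $C\in\supp(x)$ satisfies $c_C+\Psi(G/C)\le\Psi(G)$.
\end{lemma}
\begin{proof}
With all sums taken over $\supp(x)$,
\begin{align*}
\sum_Cx_C\big(c_C+\Psi(G/C)-\Psi(G)\big)
&\le\sum_Cx_C\,(c_C-D_C-x_Cb_C)&&\text{by Lemma~\ref{lem:remove}}\\
&\le\sum_C\big(x_C(c_C-W_C)-x_C^2b_C\big)&&\text{by \eqref{eq:avg}}\\
&\le\lambda\Big(\sum_C\mu_C-\Psi(G)\Big)&&\text{by Lemma~\ref{lem:num}}\\
&\le0&&\text{by Lemma~\ref{lem:sparse}.}
\end{align*}
So one of the terms on the left is not positive.
\end{proof}

\subsection{Towards efficiency: Optimizing the potential}\label{sec:eff}

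The program (HYP$_\varphi$) has exponentially many rows and columns. We solve it through a directed formulation. A \emph{directed star} is a star with one terminal chosen as its \emph{sink}; the other terminals are its \emph{sources}, and its edges are oriented towards the sink. Let $\Delta^+(U)$ be the set of directed stars with a source in $U$ and the sink outside $U$. The \emph{directed component relaxation} has a variable $z\ge0$ for each directed star, and the constraints
\begin{equation}\label{dcr}
z(\Delta^+(U))\ge1\qquad\text{for all }\emptyset\ne U\subseteq R-r.\tag{DCR}
\end{equation}
We use the following result, whose statement does not involve costs.

\begin{thm}[{Fung et al.~\cite[Section 2]{FGKS12}}]\label{thm:dec}
Given a minimal feasible solution $y$ of \eqref{bcr} in a quasi-bipartite graph, one can compute in polynomial time a feasible solution $z$ of \eqref{dcr}, with polynomial support, such that for every arc $a$ the directed stars that use $a$ have total value $y_a$.
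\end{thm}

The next lemma is the known equivalence of the directed and undirected formulations~\cite{PV03,CKP10}, for the objective $\varphi$. Its proof is in the appendix.

\begin{lemma}\label{lem:dir}
The minimum of $\varphi$ over \eqref{dcr} is $\Psi(G)$. Forgetting the sinks turns any minimizer into an optimal solution of \textup{(HYP$_\varphi$)}.
\end{lemma}

\begin{lemma}\label{lem:solve}
The value $\Psi(G)$ and an optimal extreme point of \textup{(HYP$_\varphi$)} can be computed in polynomial time.
\end{lemma}
\begin{proof}
Build a digraph $G^*$ as follows. Start from the bidirected version of $G$, with all costs multiplied by $7/6$. For each directed star $K$ with at most four terminals, add a new Steiner vertex, with arcs of cost $0$ from the sources of $K$ and an arc of cost $\varphi(K)$ to its sink. The digraph $G^*$ has polynomial size and is quasi-bipartite.

Every directed star $K$ of $G$ has a counterpart in $G^*$ with the same sources and sink, and of cost exactly $\varphi(K)$. It uses the new vertex if $|K|\le4$, and the original centre otherwise. Routing a solution of \eqref{dcr} along these counterparts gives a solution of \eqref{bcr} in $G^*$. By Lemma~\ref{lem:dir}, the value of \eqref{bcr} in $G^*$ is therefore at most $\Psi(G)$.

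Solve \eqref{bcr} in $G^*$, and lower coordinates until the solution is minimal. Give value $0$ to reverse arcs that are missing from $G^*$, and apply Theorem~\ref{thm:dec}. By Observation~\ref{obs:pot}(b), each directed star of $G^*$ can be replaced by one of $G$ with the same sources and sink, whose potential is at most the cost of the former. We obtain a solution of \eqref{dcr} in $G$ of potential at most $\Psi(G)$. Lemma~\ref{lem:dir} turns it into an optimal solution of (HYP$_\varphi$) with polynomial support.

Setting all variables outside this support to zero defines a face of the feasible region. We can separate over this face by minimizing, for each terminal $t$, the submodular function $|S|-1-\sum_Kx_K\rho_S(K)$ over $S\ni t$. The ellipsoid method then finds an optimal vertex of the face~\cite{GLS88}, which is an optimal extreme point of (HYP$_\varphi$).
\end{proof}

\subsection{Efficiency: The complete algorithm}\label{sec:together}

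\begin{algorithm}[Contract]\label{alg:main}\mbox{}
\begin{algorithmic}[1]
\STATE $H\gets\emptyset$.
\WHILE{$G$ has more than one terminal}
\STATE Compute an optimal extreme point $x$ of (HYP$_\varphi$). \hfill(Lemma~\ref{lem:solve})
\STATE Choose $C\in\supp(x)$ minimizing $c_C+\Psi(G/C)$. \hfill(Lemma~\ref{lem:solve})
\STATE Add the edges of $C$ to $H$, and replace $G$ by $G/C$.
\ENDWHILE
\RETURN a spanning tree of $H$.
\end{algorithmic}
\end{algorithm}

There are at most $n-1$ iterations, and by Lemma~\ref{lem:sparse} each of them calls Lemma~\ref{lem:solve} at most $n$ times. Every terminal of the current instance represents a set of original terminals that $H$ connects, so the output is a Steiner tree. By Lemma~\ref{lem:step}, the quantity $c(H)+\Psi(G)$ never increases. By \eqref{eq:start}, it is initially at most $\frac76\operatorname{opt}\eqref{bcr}$. This proves Theorem~\ref{thm:main}.

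\section{An application: Uniform instances}\label{sec:uniform}

A quasi-bipartite instance is \emph{uniform} if, at each Steiner vertex, all incident edges have the same cost~\cite{GHNP02}. Different Steiner vertices may have different costs. Skutella's example has unit costs, so the gap on this class is at least $8/7$. The following bound exceeds that by a factor of only $259/256$.

\begin{thm}\label{thm:unif}
On uniform instances, the guarantee in Theorem~\ref{thm:main} can be improved to $37/32$.
\end{thm}
\begin{proof}
The preprocessing of Section~\ref{sec:round} and all contractions preserve uniformity. Redefine
\[
160\,(a_1,a_2,a_3,a_4)=(320,217,198,190),\qquad a_j=\tfrac{185}{160}=\tfrac{37}{32}\ \ (j\ge5).
\]
A star $K$ of rank $j$ now has cost $(j+1)d_K$ and potential $A_jd_K$, and all its legs have the same weight $w_K=a_jd_K$. Observation~\ref{obs:pot} holds with $37/32$ in place of $7/6$. The proofs of \eqref{eq:start} and of Lemmas~\ref{lem:remove}, \ref{lem:avg}, \ref{lem:sparse}, \ref{lem:dir} and~\ref{lem:solve} apply with the same change. It remains to prove Lemma~\ref{lem:step} again.

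This time we average with the weights $x_C/w_C$, which removes the scale of the costs. For $\theta>0$ let $\A_\theta=\{K\in\M:w_K\le\theta\}$. The copies outside $\A_\theta$ have $|F_\theta|$ legs. Using $1/w_C=\int_{w_C}^\infty\theta^{-2}\,d\theta$ and Lemma~\ref{lem:avg}, we get
\begin{align*}
\sum_C\frac{x_CD_C}{w_C}
&=\frac1{N^2}\int_0^\infty\!\!\int_0^\infty\sum_{K\in\A_\theta}r_K(F_s)\,ds\,\frac{d\theta}{\theta^2}\\
&\ge\frac1N\int_0^\infty\!\!\int_0^\theta\big(|F_s|-|F_\theta|\big)\,ds\,\frac{d\theta}{\theta^2}=\frac{|L|}N=n-1 .
\end{align*}
In the last integral a leg $f$ is counted when $s<w_f\le\theta$, so it contributes exactly $1$.

Let $\lambda=1/17$, and in each sum over $C\in\supp(x)$ let $j$ denote the rank of $C$. We have $n-1=\sum_Cjx_C$ by feasibility and $n-1\ge|\supp(x)|$ by Lemma~\ref{lem:sparse}. Hence $n-1\ge\sum_C((1-\lambda)jx_C+\lambda)$. Put $B_j=A_j-ja_j$ and $E_j=j+1-(1-\lambda)ja_j$. Lemma~\ref{lem:remove} now gives
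\[
\sum_C\frac{x_C}{w_C}\big(c_C+\Psi(G/C)-\Psi(G)\big)\le\sum_C\frac{x_CE_j-x_C^2B_j-\lambda a_j}{a_j}.
\]
No term on the right is positive. For $j=1$ this follows from $E_1=\lambda a_1$, $B_1=0$ and $x_C\le1$. For $j\ge2$ it follows from $(E_j^+)^2\le4\lambda a_jB_j$, which we check after multiplying by $2720^2=(17\cdot160)^2$:
\[
\begin{array}{c|cccc|cc}
j&160a_j&160A_j&160B_j&2720E_j&(2720E_j)^2&68(160a_j)(160B_j)\\\hline
2&217&537&103&1216&1\,478\,656&1\,519\,868\\
3&198&735&141&1376&1\,893\,376&1\,898\,424\\
4&190&925&165&1440&2\,073\,600&2\,131\,800\\
5&185&1110&185&1520&2\,310\,400&2\,327\,300
\end{array}
\]
For $j>5$ we have $a_j=a_5$ and $B_j=B_5$, while $2720E_j=2720-240j<1520$. So Lemma~\ref{lem:step} holds, and Algorithm~\ref{alg:main} with the new potential achieves the claimed ratio.
\end{proof}

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:dir}}

Let $z\ge0$ be a vector on directed stars, and let $x$ arise from it by forgetting the sinks. Let $o(t)$ be the total value of the directed stars that have $t$ as a source, and let $o(S)=\sum_{t\in S}o(t)$. For a directed star $K$, the number of its sources in $S$ equals $\rho_S(K)+1$ if $K\in\Delta^+(S)$, and equals $\rho_S(K)$ otherwise. Therefore
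\begin{equation}\label{eq:id}
\sum_Kx_K\rho_S(K)=o(S)-z(\Delta^+(S))\qquad\text{for all }S\subseteq R .
\end{equation}
In particular, $S\mapsto z(\Delta^+(S))$ is submodular. Now suppose that
\begin{equation}\label{eq:deg}
o(r)=0\qquad\text{and}\qquad o(t)=1\ \text{ for all }t\in R-r .
\end{equation}
Then \eqref{eq:id} shows that $x$ satisfies the constraints of \eqref{hyp} for all sets that contain $r$, with equality for $R$. For a non-empty set that avoids $r$, it shows that the constraints of \eqref{hyp} and \eqref{dcr} are equivalent. So under \eqref{eq:deg}, $x$ is feasible if and only if $z$ is. It remains to prove two facts.

\paragraph{Every minimizer $z$ satisfies \eqref{eq:deg}.}
By Observation~\ref{obs:pot}(b), deleting a source strictly lowers the potential. Deleting $r$ as a source affects no constraint, so $o(r)=0$. For $t\ne r$, the constraint for $\{t\}$ gives $o(t)\ge1$. Suppose that $o(t)>1$.

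We find a directed star in the support that has $t$ as a source and leaves no tight set containing $t$. If no tight set contains $t$, any such star with source $t$ will do. Otherwise, by submodularity, there is a smallest tight set $U\ni t$. Since $z(\Delta^+(U))=1<o(t)$, some directed star in the support has source $t$ and its sink in $U$. This sink lies in every tight set that contains $t$, as required. Deleting $t$ from a sufficiently small fraction of this star preserves feasibility and lowers the potential, a contradiction.

\paragraph{Every feasible $x$ arises from some $z$ that satisfies \eqref{eq:deg}.}
Let $\deg(t)=\sum_{K\ni t}x_K$. The constraints for $R$ and $R-t$ give $\deg(t)\ge1$. We must distribute each value $x_K$ among the terminals of $K$, as sinks, so that $r$ receives $\deg(r)$ and every other terminal $t$ receives $\deg(t)-1$. These demands add up to $\sum_Kx_K|K|-(n-1)=\sum_Kx_K$. For a non-empty $S\subseteq R$, the demand of $S$ minus the value of the stars that meet $S$ equals
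\[
\sum_Kx_K\rho_S(K)-|S\setminus\{r\}|\le0 .
\]
The required distribution therefore exists by the fractional form of Hall's theorem.\qed

\end{document}
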